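\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stallings Graphs, Free Splittings\\ and Covering in All Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extension $H\le J$ of finitely generated subgroups of a free group is \emph{onto} if the Stallings graph of $H$ maps onto that of $J$ with respect to every basis. It is \emph{fully onto} if this remains true after new generators are added. Algebraic extensions have both properties, and examples of Parzanchevski--Puder and of Kolodner show that neither property implies algebraicity. We describe both in terms of free splittings, and prove that both are decidable in every rank, the second in polynomial space. We also prove that both are coNP-hard, whereas algebraicity can be tested in polynomial time.
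\end{abstract}

\section{Introduction}

Let $\F$ be a free group with a finite basis $X$, and let $H\le J\le\F$ be finitely generated. The extension $H\le J$ is \emph{algebraic} if no proper free factor of $J$ contains $H$. We refer to \cite{MVW07} for the theory of this notion. For a basis $Y$, let $\Gamma_Y(H)$ be the pointed Stallings core graph of $H$ \cite{Sta83}. The inclusion of $H$ in $J$ induces a morphism $\Gamma_Y(H)\to\Gamma_Y(J)$. As in \cite{PP14}, we say that $H$ \emph{$Y$-covers} $J$ when this morphism is surjective.

An algebraic extension is $Y$-covered for every $Y$, and Miasnikov, Ventura and Weil conjectured the converse \cite[\S5(1)]{MVW07}. Parzanchevski and Puder \cite{PP14} refuted this in rank two, and proposed to test also the bases of larger free groups. Kolodner \cite{Kol21} refuted the revised conjecture. Two new relations are thus left, which were named and studied by Mijares and Ventura \cite{MV21}.

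\begin{defn*}
The extension $H\le J$ is \emph{onto} if $H$ $Y$-covers $J$ for every basis $Y$ of $\F$. It is \emph{fully onto} if this holds for every basis $Y$ of every free group having $\F$ as a free factor.
\end{defn*}

Both \cite{PP14} and \cite{Kol21} ask what it means for an extension to be covered in all bases. The definition involves infinitely many bases, and the examples in these papers are verified by special arguments. The first uses the classification of the bases of $\F_2$. The second uses a recursive decomposition of homomorphisms, which terminates thanks to a property of the particular word. We know of no earlier algorithm for either relation. Our main result is the following.

\begin{thm*}[Thms.\ \ref{thm:fully}, \ref{thm:onto} and \ref{thm:hard}]
Let the input be a finite alphabet $X$ and finite generating sets of subgroups $H\le J\le\F(X)$.
\begin{enumerate}
\item It is decidable whether $H\le J$ is onto.
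\item It is decidable in polynomial space whether $H\le J$ is fully onto.
\item Both problems are coNP-hard.
\end{enumerate}
\end{thm*}

In particular one can list all the onto, and all the fully onto, extensions of $H$, since they are among the finitely many quotients of $\Gamma_X(H)$. Algebraicity can be tested in polynomial time by Whitehead minimization \cite{RVW07}. So unless $\mathrm P=\mathrm{NP}$, neither relation has a characterization which is as easy to check as the conjectured one.

\medskip

The proof starts from the observation that a failure to cover is witnessed by a single edge of a tree on which $\F$ acts. Such an edge survives when the tree is unfolded, so we may restrict attention to trees described by band complexes of bounded size. These complexes can be collapsed with bounded memory, while keeping track of the cosets of $J$. This settles the fully onto case. For the onto case the edge has to be non-separating, and unfolding can destroy this property. We recover it by folding back, and are led to ask whether $J$ contains all the images of a given word under a rational set of automorphisms. That question is decided by Hilbert's basis theorem.

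Several of the tools are borrowed. The unfolded tree is a geometric tree in the sense of Gaboriau and Levitt \cite{GL95}. The collapsing process is a discrete form of Process~I of the Rips machine \cite{BF95}, or of the linear case of Makanin's algorithm \cite{Mak82}. The use of Hilbert's theorem goes back to Albert and Lawrence \cite{AL85}, and we apply it as in \cite{BDSW17}. Searches over all bases were also carried out, for different questions, by Clifford and Goldstein \cite{CG10} and, in rank two, by Silva and Weil \cite{SW10}.

Section \ref{sec:walls} translates covering into the language of trees, and Section \ref{sec:bands} sets up the collapsing process. The two algorithms are given in Sections \ref{sec:fully} and \ref{sec:onto}, the lower bound in Section \ref{sec:hard}, and some remaining questions in Section \ref{sec:epilogue}.

\section{Stallings Graphs and Walls}\label{sec:walls}

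The trivial subgroup covers only itself, and in rank one every extension of a nontrivial subgroup is algebraic. We therefore assume throughout that $H\ne1$ and $n=|X|\ge2$.

An \emph{$\F$-tree} is a simplicial tree $T$ on which $\F$ acts freely, without inversions and with finite quotient. Its space of ends is identified with $\partial\F$. For a nontrivial finitely generated $M\le\F$, let $T_M$ be the minimal $M$-invariant subtree, and $\partial M$ its set of ends. For a vertex $o$, let $T_M(o)$ be the convex hull of $Mo$. It is the union of the $M$-translates of the arcs $[o,mo]$, where $m$ runs over generators of $M$. It is also the union of $T_M$ with the $M$-translates of the arc from $o$ to $T_M$. If $T$ is the Cayley tree of a basis $Y$, then $\Gamma_Y(M)=M\backslash T_M(1)$.

An edge $\eps$ divides $\partial\F$ into two clopen \emph{half-spaces}, and we call this pair the \emph{wall} of $\eps$. The edge lies in $T_M$ iff both half-spaces meet $\partial M$. Collapsing other orbits of edges does not change the wall. We call $\eps$ \emph{separating} if its image separates the graph $\F\backslash T$. When both half-spaces are nonempty, the wall determines the one-edge free splitting of $\F$ obtained by collapsing all other orbits. In particular it determines whether $\eps$ is separating.

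\begin{defn}
An edge of an $\F$-tree is \emph{clear} if it lies outside $J\cdot T_H$. A \emph{witness} is a clear edge of $T_J$.
\end{defn}

Both properties depend only on the wall, and are invariant under $J$. The second part of the next lemma is a form of \cite[Lem.\ 2.3]{PP14}.

\begin{lem}\label{lem:basic}
Let $T$ be an $\F$-tree.
\begin{enumerate}
\item For any vertex $o$, an edge of $T_J(o)$ which lies outside $J\cdot T_H(o)$ is a witness.
\item If $J=\langle H,w\rangle$ and $T_H$ meets $wT_H$, then $T$ has no witness.
\end{enumerate}
\end{lem}

\begin{proof}
Since $T_H\subseteq T_J$, the arc from $o$ to $T_J$ lies in $T_H(o)$. Hence the edge in (1) lies in $T_J$, and it is clear. In (2) the set $J\cdot T_H$ is connected and $J$-invariant, so it contains $T_J$.
\end{proof}

\begin{prop}\label{prop:witness}
The extension $H\le J$ is onto iff no $\F$-tree has a non-separating witness. It is fully onto iff no $\F$-tree has a witness.
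\end{prop}

\begin{proof}
Let $Y$ be a basis of a free group $\F'$ having $\F$ as a free factor, and suppose that $H$ does not $Y$-cover $J$. The convex hull $T$ of $\F$ in the Cayley tree of $Y$ is an $\F$-tree, and some edge of $T_J(1)$ lies outside $J\cdot T_H(1)$. This edge is a witness. If $\F'=\F$ then $\F\backslash T$ is a rose, so the witness is non-separating.

Conversely, let $\eps$ be a witness in $T$, with image $e$ in $\F\backslash T$. If $e$ is non-separating, collapse the lifts of a spanning tree of $\F\backslash T$ which avoids $e$. The result is the Cayley tree of a basis $Y$, and we may take the vertex $1$ in $T_H$. Then the image of $\eps$ in $\Gamma_Y(J)=J\backslash T_J$ is missed by $\Gamma_Y(H)$. If $e$ is separating, first add to $\F\backslash T$ an edge parallel to $e$. The same argument now gives a basis $Y$ of $\F*\mathbb Z$ for which $H$ does not $Y$-cover $J$.
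\end{proof}

\begin{rem}
If we let $T$ range over all $J$-trees, then the absence of witnesses is precisely algebraicity. So the three relations differ in which free splittings of $J$ are tested. Algebraicity tests all of them. Being fully onto tests those induced by a one-edge free splitting of $\F$, and being onto tests those induced by a splitting $\F=A*_1$. The proof also shows that one extra generator suffices in the definition of fully onto.
\end{rem}

Separating witnesses cannot be ignored in any rank.

\begin{prop}\label{prop:example}
Let $\F=A*B$, let $A_0\le A$ and $B_0\le B$ have index two, and choose $\alpha\in A\setminus A_0$ and $\beta\in B\setminus B_0$. Then $H=\langle A_0,B_0\rangle\le J=\langle H,\alpha\beta\rangle$ is onto, but not fully onto.
\end{prop}

\begin{proof}
Let $T$ be a Cayley tree of $\F$. If $T_A$ and $T_B$ were disjoint, then $A\backslash T_A$ and $B\backslash T_B$, joined by the bridge between them, would form a folded graph with fundamental group $\F$ which is not a rose. So there is a vertex $p\in T_A\cap T_B$. We have $T_A,T_B\subseteq T_H$, so $\alpha p$ lies both in $T_H$ and in $\alpha T_B=\alpha\beta T_B\subseteq\alpha\beta T_H$. By Lemma \ref{lem:basic}(2) there is no witness in $T$, so the extension is onto.

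Now take roses for $A$ and $B$, joined by an edge. The subgroup $J$ corresponds to a double cover, in which this edge has two lifts. The complement of one of them is connected, with fundamental group $H$. This gives a witness.
\end{proof}

\section{Band Complexes}\label{sec:bands}

From now on $V$ is the vertex set of $\Gamma_X(J)$, and $c_0\in V$ is the basepoint.

\begin{defn}
A \emph{band complex} $C$ consists of the following data.
\begin{enumerate}
\item A finite connected graph $G$, whose edges are called \emph{items}, and a partition of the items into edge paths, called \emph{rows}. A row may revisit a vertex, but not an item.
\item A finite family of \emph{bands}. A band is a pair $(u,v)$ of nontrivial subpaths of rows, each read in either direction, with the same initial vertex and the same terminal vertex in $G$. The paths $u,v$ are its \emph{bases}. Each band is labeled by a partial bijection $\tau$ of $V$. We identify it with $(\bar u,\bar v)$ labeled by $\tau$, and with $(v,u)$ labeled by $\tau^{-1}$.
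\item Two sets $V^+(e),V^-(e)\subseteq V$ for every item $e$.
\end{enumerate}
The \emph{size} of $C$ is the number of items plus the number of bands. The group $\pi(C)$ is the quotient of $\pi_1(G)$ by the relations $u=v$, one for each band.
\end{defn}

A \emph{metric} on $C$ assigns a positive integer length to each item, so that $|u|=|v|$ for every band. It divides the items into \emph{unit edges}, and a band $(u,v)$ \emph{pairs} the $k$-th unit edge of $u$ with the $k$-th unit edge of $v$. A metric defines three graphs.
\begin{itemize}
\item The graph $\Lambda$ has the unit edges as vertices, and one edge for each pairing.
\item The graph $\Lambda^V$ has vertices $(\eta,c)$, where $\eta$ is a unit edge and $c\in V$. A band with label $\tau$ which pairs $\eta$ with $\eta'$ joins $(\eta,c)$ to $(\eta',\tau c)$, whenever $\tau c$ is defined. If $\eta$ lies in the item $e$, we call $(\eta,c)$ \emph{positive} when $c\in V^+(e)$, and \emph{negative} when $c\in V^-(e)$.
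\item The \emph{leaf space} is obtained from the subdivided graph $G$ by gluing $u$ to $v$ for every band. When $\Lambda$ is a forest, its edges correspond to the components of $\Lambda$.
\end{itemize}
The metric is \emph{admissible} if $\Lambda$ is a forest, and no component of $\Lambda^V$ contains a positive vertex and a negative vertex (possibly equal). If $C$ has no bands, this just says that $V^+(e)\cap V^-(e)=\emptyset$ for all $e$.

We use three \emph{moves} $C\to C'$, none of which refers to a metric.
\begin{enumerate}
\item \emph{Subdividing} an item. Both halves inherit the sets $V^\pm$.
\item \emph{Cutting} a row in two, between consecutive items which are not consecutive in any base.
\item \emph{Pushing} an item $e$ with $V^+(e)\cap V^-(e)=\emptyset$ across a band $(u,v)$ with label $\tau$. This requires decompositions $u=u_1eu_2$ and $v=v_1v_0v_2$, where $v_0$ is nontrivial, and $u_i$ is trivial iff $v_i$ is. It also requires one of the following:
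\begin{enumerate}
\item[(a)] $e$ is \emph{free}, meaning that $u$ is the only base which contains it;
\item[(b)] $u=e$ is a whole row, and $e$ lies in exactly one other base, which belongs to a different band $(e,v')$, with label $\tau'$.
\end{enumerate}
Delete $e$, thus splitting its row into at most two rows, and identify the endpoints of $e$ with those of $v_0$. Replace $(u,v)$ by the nontrivial ones among $(u_1,v_1)$ and $(u_2,v_2)$, labeled by $\tau$. Add $\tau V^\pm(e)$ to $V^\pm(f)$ for all items $f$ of $v_0$. In case (b), also replace $(e,v')$ by $(v,v')$, labeled by $\tau'\tau^{-1}$, and add $\tau'V^\pm(e)$ to $V^\pm(f)$ for all items $f$ of $v'$.
\end{enumerate}
Each move gives a map $G\to G'$ sending items to paths. For a push, $e$ is sent to $v_0$.

\begin{lem}\label{lem:moves}
A move induces a surjection $\pi(C)\to\pi(C')$. Every metric on $C'$ pulls back to a metric on $C$ with the same leaf space, and one of the two is admissible iff the other is.
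\end{lem}

\begin{proof}
Only pushes need attention. The relations of $C$ follow from those of $C'$, so there is an induced homomorphism. The vertices which get identified are joined in $G$ by the paths $\bar u_1v_1$ and $u_2\bar v_2$. These become trivial in $\pi(C')$, so the homomorphism is onto.

The pulled-back metric has $|e|=|v_0|$. The push glues $e$ to $v_0$, which is one of the gluings that define the leaf space, and the remaining gluings are unchanged. The unit edges of $e$ are pairwise non-adjacent in $\Lambda$. In case (a) they have valence one and are deleted. In case (b) they have valence two and are smoothed out. So $\Lambda$ is a forest for $C$ iff it is one for $C'$.

In $\Lambda^V$, each vertex over $e$ is removed, its neighbors inherit its signs, and if it has two neighbors they become adjacent. No removed vertex has both signs. Hence a positive vertex is connected to a negative one before the move iff this is so after it.
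\end{proof}

\begin{lem}\label{lem:bounded}
Let $C$ have size $N$ and an admissible metric. Then some sequence of moves leads from $C$ to a complex without bands, through complexes of size at most $5N+4$, so that the given metric is pulled back from the last complex.
\end{lem}

\begin{proof}
A \emph{step} is either a cut, or a push preceded by subdivisions of $v$ which achieve $|u_i|=|v_i|$. At most one subdivision is needed for each nontrivial $u_i$. Call a push \emph{interior} if both $u_1$ and $u_2$ are nontrivial. We perform steps as long as we can, and use an interior push only when no other step is possible.

The metric stays admissible by Lemma \ref{lem:moves}. Pushes decrease the total length and cuts increase the number of rows, so the process stops. As long as there is a band, the forest $\Lambda$ has a vertex of valence one, and so there is a free item. Thus no bands remain at the end.

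Let $i$, $b$ and $r$ be the numbers of items, bands and rows, and let $i_0,b_0$ be the initial values of $i,b$. Let $\Delta$ be the graph whose vertices are the rows and whose edges are the bands, and let $\beta$ be its first Betti number. Two quantities never increase in a step.

The first is $i-b$. If $k$ of the paths $u_1,u_2$ are nontrivial, then $b$ changes by $k-1$, and $i$ by at most $k-1$.

The second is $\beta$. An interior push adds one vertex and one edge to $\Delta$, and keeps the number of components. Any other step only splits a vertex, deletes an edge or an isolated vertex, or smooths a vertex of valence two.

Thus $i-b\le i_0-b_0$ and $\beta\le b_0$ after every step. Only an interior push increases $b$, so consider a moment at which no other step is possible. In a row which contains a base, the first item lies in a base, since no cut is possible. This item is not free, since otherwise it could be pushed by a non-interior push. So the row has valence at least two in $\Delta$. If its valence is two then it has at least two items. Indeed, otherwise a push of type (b) would be possible, because a band $(e,e)$ or $(e,\bar e)$ would give a cycle in $\Lambda$.

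Let $r_2$ be the number of rows of valence two, and $r_3$ the number of rows of larger valence. Then
\[
r_2\le i-r=(i-b)+(b-r)\le (i_0-b_0)+\beta\le i_0 .
\]
From $2b\ge2r_2+3r_3$ and $b-r_2-r_3\le\beta$ we get $r_3\le2\beta$, so $b\le i_0+3b_0$ at this moment. Hence $b\le i_0+3b_0+1$ at all times. Allowing for two subdivisions within a step, $i\le 2i_0+2b_0+3$ at all times. The size is therefore at most $5N+4$.
\end{proof}

\section{Fully Onto Extensions}\label{sec:fully}

Fix finite generating sets of $H$ and of $J$. Below, $h$ and $j$ always denote members of these sets. Let $S\subseteq\F$ consist of $1$ and of all the suffixes of the reduced $X$-words of the elements $h$, $j$ and $x\in X$.

\begin{defn}
A \emph{seed} is a band complex obtained from the following data.
\begin{enumerate}
\item A finite tree $K$ whose edges are partitioned into rows, and a vertex $p_s$ of $K$ for each $s\in S$.
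\item For each $x\in X$, a family of \emph{$x$-bands} $(u,v)$, which are pairs of nontrivial subpaths of rows. The paths $u$ of distinct $x$-bands share no edge, and neither do the paths $v$.
\item For each $x\in X$, a set $Q_x$ of ordered pairs of vertices, which contains $(p_{xs},p_s)$ whenever $s,xs\in S$. The pair of initial vertices and the pair of terminal vertices of each $x$-band belong to $Q_x$. Regarded as edges between these pairs, the $x$-bands make $Q_x$ a connected graph.
\item A set of \emph{special} edges of $K$, each lying on some $[p_1,p_j]$.
\end{enumerate}
The graph $G$ is obtained from $K$ by identifying $q$ with $q'$ for all $(q,q')\in\bigcup_xQ_x$. An $x$-band is labeled by the partial bijection $c\mapsto cx$ read from $\Gamma_X(J)$. We put $V^+(e)=\{c_0\}$ if $e$ is special, and $V^-(e)=\{c_0\}$ if $e$ lies on some $[p_1,p_h]$. All other sets $V^\pm(e)$ are empty.
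\end{defn}

In a seed $C$, the loops $[p_1,q]\cdot[q',p_1]$ with $(q,q')\in\bigcup_xQ_x$ generate $\pi_1(G)$. By (3), all the pairs in $Q_x$ give the same element of $\pi(C)$. Sending $x$ to this element defines a surjection $\F\to\pi(C)$. By induction on the length of $s\in S$, the path $[p_1,p_s]$ is a loop in $G$ and represents the image of $s$.

A \emph{run} is a sequence of moves which starts at a seed, and ends at a complex that has no bands, has a graph of rank $n$, and has $V^+(e)\cap V^-(e)=\emptyset$ for all $e$. The \emph{size} of a run is the largest size of a complex in it. Free groups of finite rank are Hopfian, so along a run all the surjections
\begin{equation}\label{eq:iso}
\F\to\pi(C_0)\to\pi(C_1)\to\dots\to\pi(C_k)
\end{equation}
are isomorphisms.

Choose any metric on the last complex. By Lemma \ref{lem:moves} it pulls back to an admissible metric on the seed. By \eqref{eq:iso}, the universal cover $T$ of the common leaf space is an $\F$-tree, with a base vertex $o$. We call it the \emph{tree of the run}. Up to subdivision it does not depend on the metric. The tree $K$, divided into unit edges, lifts to a map $\kappa:K\to T$ which satisfies
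\begin{equation}\label{eq:kappa}
\kappa(p_s)=so\quad(s\in S),\qquad\qquad\kappa(u)=x\,\kappa(v)\quad\text{for every $x$-band }(u,v).
\end{equation}

\begin{lem}\label{lem:sound}
In any run, $\kappa$ is an embedding, and it maps the unit edges of the special items to witnesses.
\end{lem}

\begin{proof}
Label an edge of $\Lambda$ which comes from an $x$-band $(u,v)$ by $x$, and direct it from $u$ to $v$. By condition (2) in the definition of a seed, this makes $\Lambda$ a folded $X$-labeled graph.

Suppose that $\kappa(\eta)=g\,\kappa(\eta')$ for unit edges $\eta,\eta'$ and $g\in\F$. Then $\eta$ and $\eta'$ have the same image in the leaf space, so a reduced path in $\Lambda$ leads from $\eta$ to $\eta'$. Its label is a reduced word. By \eqref{eq:kappa} and the freeness of the action, this word represents $g$. Taking $g=1$ shows that $\kappa$ is injective on edges, so it is an embedding and maps $[p_1,p_s]$ onto $[o,so]$.

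Now let $\eta$ lie in a special item, so that $\kappa(\eta)$ lies in $T_J(o)$. If it also lies in $J\cdot T_H(o)$, then $\kappa(\eta)=g\,\kappa(\eta')$ with $g\in J$ and $\eta'$ on some $[p_1,p_h]$. The reduced word of $g$ labels a loop at $c_0$ in $\Gamma_X(J)$. So the path above lifts to a path in $\Lambda^V$ from the positive vertex $(\eta,c_0)$ to the negative vertex $(\eta',c_0)$. This contradicts admissibility, and $\kappa(\eta)$ is a witness by Lemma \ref{lem:basic}(1).
\end{proof}

The next lemma says that if there are witnesses at all, then small runs find them. Put $N_k=5(17n|S|+2k)+4$.

\begin{lem}\label{lem:complete}
Let $\eps$ be a witness in an $\F$-tree $T$. There are an $\F$-tree $T'$ and an equivariant map $f:T'\to T$, taking edges to edges, with the following properties.
\begin{enumerate}
\item $f(T'_H)\subseteq T_H$, and some edge of $f^{-1}(\eps)$ is a witness.
\item For any witnesses $\eps_1,\dots,\eps_k$ of $T'$, there is a run of size at most $N_k$ whose tree, for a suitable metric, is $T'$, and whose special items are unit edges $\eta_1,\dots,\eta_k$ with $\kappa(\eta_i)\in J\eps_i$.
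\end{enumerate}
\end{lem}

\begin{proof}
Choose a vertex $o$ on the axis of a nontrivial generator $h_0$ of $H$. Then $T_H(o)=T_H$ and $T_J(o)=T_J$. Let $K$ be the convex hull of $So$ in $T$, and let $p_s=so$. Let $D$ consist of $So$ and the branch points of $K$, so that $|D|\le2|S|$. The rows are the arcs into which $D$ cuts $K$.

For $x\in X$, the subtree $K_x=K\cap xK$ contains $xo$ and has at most $|S|$ leaves. Let $D_x$ consist of these leaves and of the points of $K_x\cap(D\cup xD)$, so that $|D_x|\le5|S|$. The $x$-bands are the pairs $(u,x^{-1}u)$, where $u$ is one of the arcs into which $D_x$ cuts $K_x$. Put $Q_x=\{(q,x^{-1}q):q\in D_x\}$. The items are the arcs into which $K$ is cut by $D$ and by all the sets $D_x$ and $x^{-1}D_x$.

This is a seed of size at most $17n|S|$, so far without special items, and $T$ gives it a metric. A cycle in $\Lambda$ would give a nonempty reduced word fixing an edge of $T$. So the metric is admissible, and Lemma \ref{lem:bounded} applies. The leaf space maps to $\F\backslash T$, and the composition of the maps in \eqref{eq:iso} with the induced map to $\pi_1(\F\backslash T)=\F$ is the identity. Hence the leaf space has rank $n$, and we have a run. Let $T'$ be its tree, with base vertex $o'$. The map of leaf spaces lifts to an equivariant $f:T'\to T$, for which $f\kappa$ is the inclusion of $K$.

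The map $f$ takes each $[o',so']$ isometrically onto $[o,so]$. So it takes $T'_H(o')$ onto $T_H$, and $T'_J(o')$ onto $T_J$. Some edge of $T'_J(o')$ therefore maps to $\eps$. It lies outside $J\cdot T'_H(o')$, and (1) follows from Lemma \ref{lem:basic}(1).

The arcs $[o',h_0^{\pm1}o']$ leave $o'$ in different directions, because their images in $T$ do. So $o'$ lies on the axis of $h_0$, and $T'_H(o')=T'_H$. Each $\eps_i$ lies in $T'_J$, so it is a $J$-translate of $\kappa(\eta_i)$, for a unit edge $\eta_i$ on some $[p_1,p_j]$. Subdivide so that the $\eta_i$ become items, and declare them special. This adds at most $2k$ to the size, and does not change the leaf space.

A path in $\Lambda^V$ from a positive vertex to a negative one would have its label in $J$. By \eqref{eq:kappa} it would place some $\kappa(\eta_i)$ in $J\cdot T'_H(o')=J\cdot T'_H$, which is impossible. So the metric is still admissible, and Lemma \ref{lem:bounded} gives the run in (2).
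\end{proof}

\begin{thm}\label{thm:fully}
The extension $H\le J$ fails to be fully onto iff there is a run of size at most $N_1$ whose seed has a special item. This can be decided in polynomial space.
\end{thm}

\begin{proof}
The equivalence follows from Proposition \ref{prop:witness} and Lemmas \ref{lem:sound} and \ref{lem:complete}. The numbers $N_1$ and $|V|$ are polynomial in the length of the input. So a complex of size at most $N_1$ has a description of polynomial length, and seeds, moves and the final conditions can be checked in polynomial time. A nondeterministic machine can guess a run while storing only the current complex. Savitch's theorem completes the proof.
\end{proof}

\section{Onto Extensions}\label{sec:onto}

If the witness $\eps$ in Lemma \ref{lem:complete} is non-separating, the witnesses of $T'$ may still all be separating. Proposition \ref{prop:example} shows that separating witnesses alone prove nothing. We have to determine when they can be turned into a non-separating one.

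Complete the partial permutations of $V$ given by $\Gamma_X(J)$ to permutations, and let $\F_0$ be the stabilizer of $c_0$. As in Hall's theorem \cite{Hal49}, $\F_0$ has index $|V|$ in $\F$ and has $J$ as a free factor. In particular $J$ is malnormal in $\F_0$: if $g\in\F_0$ and $J\cap gJg^{-1}\ne1$, then $g\in J$.

Let $\eps$ be a separating edge whose half-spaces are both nonempty. The two components of $T\setminus\F\eps$ adjacent to $\eps$ have nontrivial stabilizers $A$ and $B$, with $\F=A*B$. We call these subgroups the \emph{sides} of $\eps$. They depend only on the wall. A side $B$ is \emph{closed} if $B\cap\F_0\le J$, and \emph{open} otherwise.

A side $B$ is closed iff $\partial B\subseteq\partial J$. One direction holds since $B\cap\F_0$ has finite index in $B$. For the other, if $\partial B\subseteq\partial J$ then every nontrivial $b\in B\cap\F_0$ has its axis in $T_J$. So a power of $b$ lies in $J$, and $b\in J$ by malnormality.

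\begin{defn}
An edge is \emph{good} if it is non-separating, or if it has an open side of rank at least two.
\end{defn}

\begin{lem}\label{lem:good}
If some $\F$-tree has a good witness, then $H\le J$ is not onto.
\end{lem}

\begin{proof}
By Proposition \ref{prop:witness}, we may assume that the witness $\eps$ is separating, with an open side $B$ of rank at least two. Let $U$ be the half-space of $\eps$ away from $B$. Then $\partial\F$ is the disjoint union of $\partial B$ and the sets $bU$, $b\in B$. Fix a basis of $B$, with Cayley tree $Z$, and choose $\xi\in\partial B\setminus\partial J$. As $\partial J$ is closed, $\xi$ has a nonempty prefix $c$ such that $\partial J$ misses all the ends of $Z$ beginning with $c$, and all the sets $bU$ with $b$ beginning with $c$.

Choose a letter $a$ of the basis or its inverse such that $ca$ is reduced, and a basis letter $y\ne a^{\pm1}$. Put $m=|c|$ and $g=ca^m$. Form a new $\F$-tree by equivariantly replacing the component stabilized by $B$ with $Z$, and attaching $b\eps$ at the vertex $bg$. The wall of $\eps$ is unchanged.

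Let $\eta$ be the edge $(g,gy)$ of $Z$, and $W$ its half-space away from $g$. It consists of the ends of $Z$ beginning with $gy$, and of the sets $bU$ for which $bg$ begins with $gy$. In the latter case $b=ca^myz\cdot a^{-m}c^{-1}$, with $ca^myz$ reduced. Multiplication by $a^{-m}$ does not cancel the displayed $y$, and multiplication by $c^{-1}$ cancels at most $m$ further letters. So $b$ begins with $c$, and hence $W\cap\partial J=\emptyset$.

Now insert, equivariantly, a new edge at the vertex $g$, which separates $\eps$ and $\eta$ from the other edges there. It has the half-space $U\cup W$, which meets $\partial J$ in the same set as $U$ does. So the new edge is a witness. It is non-separating, since in the quotient graph it forms a cycle with the image of $\eta$.
\end{proof}

A good witness may appear only after several separating witnesses have been folded together. We follow this process in the finite cover given by $\F_0$.

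For an $\F$-tree $T$, let $T^\natural$ be obtained from $T_\F$ by erasing the vertices of valence two. Its edges correspond to the walls of $T$ with two nonempty half-spaces, and $\F\backslash T^\natural$ has at most $3n-3$ edges. A \emph{configuration} consists of an $\F$-tree with all valences at least three, a subgroup $\F_1\le\F$ of index $|V|$, an $\F_1$-invariant set of \emph{marked} edges, and one marked edge which is \emph{distinguished}. We allow two \emph{operations} on configurations.
\begin{enumerate}
\item[(i)] Collapse an $\F$-orbit of edges which is not a loop in the quotient graph and does not contain the distinguished edge. The inverse operation is also allowed, with the new edges unmarked.
\item[(ii)] If two of the edges at a vertex of valence three are marked, mark the $\F_1$-orbit of the third. If one of the two is distinguished, we may also make the third edge the distinguished one.
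\end{enumerate}

Take a run of size at most $N_{3n|V|}$ with tree $T$, and one of its special items. They define a configuration on $T^\natural$ with $\F_1=\F_0$. Its marked edges are the $\F_0$-translates of the edges which contain $\kappa(\eta)$, for a unit edge $\eta$ of some special item. Its distinguished edge is the one coming from the first unit edge of the chosen item. Call such configurations \emph{initial}. A configuration is \emph{reachable} if it is obtained from an initial one by operations.

\begin{lem}\label{lem:onto-sound}
If $H\le J$ is onto, then the distinguished edge of a reachable configuration is never good.
\end{lem}

\begin{proof}
By Lemma \ref{lem:good} there are no good witnesses. So it suffices to show that in a reachable configuration the distinguished edge is a witness, and every marked edge is an $\F_0$-translate of a witness. This holds for initial configurations by Lemma \ref{lem:sound}, and it is preserved by (i).

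For (ii), let $\eps_1,\eps_2,\eps_3$ meet at a vertex $v$, with $\eps_1$ and $\eps_2$ marked. If one of these two is distinguished, let it be $\eps_1$. Otherwise, translate by $\F_0$. Either way we may assume that $\eps_1$ is a witness, and that $g\eps_2$ is a witness for some $g\in\F_0$. Both edges are separating, and hence so is $\eps_3$.

Let $A_i$ be the side of $\eps_i$ away from $v$, and $U_i$ its half-space away from $v$. Then $\F=A_1*A_2*A_3$. The side $A_2*A_3$ of $\eps_1$ and the side $g(A_1*A_3)g^{-1}$ of $g\eps_2$ have rank at least two, so they are closed. Therefore
\[
1\ne A_3\cap\F_0\le J\cap g^{-1}Jg .
\]
By malnormality $g\in J$, so $\eps_2$ is itself a witness.

Since $\eps_1$ and $\eps_2$ are clear, every $J$-translate of $\partial H$ lies inside one of $U_1,U_2,U_3$. So $\eps_3$ is clear. Finally, $U_1$ meets $\partial J$, and so does $U_3\supseteq\partial A_3$. Thus $\eps_3$ is a witness.
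\end{proof}

\begin{lem}\label{lem:onto-complete}
If $H\le J$ is not onto, then some reachable configuration has a good distinguished edge.
\end{lem}

\begin{proof}
Some Cayley tree $T$ of $\F$ has a witness $\eps$. Let $f:T'\to T$ be given by Lemma \ref{lem:complete}. There are at most $(3n-3)|V|$ orbits of $\F_0$ on the edges of $T'^\natural$. So by Lemma \ref{lem:complete}(2), for every witness $\eta$ of $T'$ there is an initial configuration on $T'^\natural$ in which all witnesses are marked, and a $J$-translate of $\eta$ is distinguished. We may therefore assume that $T'$ has no non-separating witness.

Factor $f$ into Stallings folds $T'=T_0\to T_1\to\dots\to T_m=T$. All the $T_i$ are $\F$-trees, and each fold identifies two edges from different orbits, together with their translates. Call an edge of $T_i$ \emph{relevant} if it maps to $\eps$. The subtree $(T_i)_H$ lies in the image of $T'_H$, so it maps into $T_H$. Hence relevant edges are clear.

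We prove the following by induction, up to and including the first $i$ for which $T_i$ has a good relevant witness.
\begin{enumerate}
\item[(a)] For every relevant witness $\eta$ of $T_i$ there is a reachable configuration on $T_i^\natural$ in which all relevant witnesses are marked, and a $J$-translate of $\eta$ is distinguished.
\item[(b)] If a relevant witness of $T_i$ has an open cyclic side, then its wall is a wall of $T'$.
\end{enumerate}
Such an $i$ exists since $\eps$ is good in $T_m$, and then (a) proves the lemma. Both claims hold for $i=0$.

Suppose that they hold for $T_i$, and that no relevant witness of $T_i$ is good. Let the next fold identify edges $\eps_1,\eps_2$ at a vertex $v$ into an edge $\eta$. Let $T^+$ be obtained by folding only their first halves. It collapses onto both $T_i$ and $T_{i+1}$. So operations of type (i) lead from $T_i^\natural$ through $(T^+)^\natural$ to $T_{i+1}^\natural$, and they keep the mark of every edge whose wall survives.

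If $U_1,U_2$ are the half-spaces of $\eps_1,\eps_2$ away from $v$, then $U_1\cup U_2$ is a half-space of $\eta$. Edges outside the orbit of $\eta$ keep their walls. So there is nothing more to prove unless, after a translation, $\eta$ is a relevant witness and both $U_1$ and $U_2$ are nonempty.

In this case $\eps_1,\eps_2,\eta$ give three edges of $(T^+)^\natural$, which meet at a vertex $v^+$ of valence three. Since $\eta$ is a witness, $\partial J$ meets the complement of $U_1\cup U_2$, and also one of $U_1,U_2$, say $U_1$. Then $\eps_1$ is a relevant witness, so it is separating. Let $B$ be its side at $v^+$. Removing the image of $\eps_1$ from $\F\backslash(T^+)^\natural$ creates no leaves. Hence $\eps_2$ lies in the minimal subtree of $B$, and $U_2$ meets $\partial B$.

\emph{Case 1: $B$ is closed.} Then $U_2$ meets $\partial J$, so $\eps_2$ is also a relevant witness, and is separating. Both $\eps_1$ and $\eps_2$ are marked, so operation (ii) marks $\eta$. If we start from a configuration in which a $J$-translate of $\eps_1$ is distinguished, it also lets us distinguish a $J$-translate of $\eta$. This gives (a). In the notation of the previous proof, the sides of $\eta$ are $A_1*A_2$, which is not cyclic, and $A_3\le B$, which is closed. This gives (b).

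\emph{Case 2: $B$ is open.} Since $\eps_1$ is not good, $B=\langle b\rangle$ is cyclic. Consider any $\F$-tree with all valences at least three which has the wall of $\eps_1$. The part of its quotient graph corresponding to $B$ is then a single loop. The two edges adjacent to $\eps_1$ on that side are lifts of this loop, and they have the half-spaces
\[
\{b^{+\infty}\}\cup\bigcup_{k>0}b^{k}U_1\qquad\text{and}\qquad\{b^{-\infty}\}\cup\bigcup_{k>0}b^{-k}U_1 .
\]
This applies to $(T^+)^\natural$, where the two edges are $\eps_2$ and $\eta$. By (b) it also applies to $T'^\natural$. So the wall of the witness $\eta$ belongs to a non-separating edge of $T'$, contrary to our assumption.
\end{proof}

There are infinitely many reachable configurations, and whether a side is closed cannot be read from the finite cover alone. The next two lemmas deal with this.

The group $\Aut(\F)$ acts on configurations: $\varphi\sigma$ has the same tree and marks as $\sigma$, with $g$ acting as $\varphi^{-1}(g)$ did, and with $\F_1$ replaced by $\varphi(\F_1)$. The sides of an edge in $\varphi\sigma$ are the $\varphi$-images of its sides in $\sigma$. A set $R\subseteq\Aut(\F)$ is \emph{rational} if it is the set of products $\alpha_0\alpha_1\cdots\alpha_k$ along the accepting paths of a finite automaton whose edges are labeled by automorphisms.

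\begin{lem}\label{lem:rational}
The set of reachable configurations is a finite union of sets $R\sigma$, where $\sigma$ is a configuration and $R$ is rational. Such a description can be computed.
\end{lem}

\begin{proof}
We begin with the initial configurations. There are finitely many band complexes of size at most $N_{3n|V|}$, and we keep those which occur in runs of at most this size. Equip each of them, in all possible ways, with a distinguished oriented item, a subgroup of index $|V|$ in $\pi(C)$, and a set of marked items in the corresponding cover of $G$. We base $\pi(C)$ at the start of the distinguished item, so that this item has a preferred lift to the universal cover.

In a seed these data are provided by the chosen special item, by $\F_0$, and by the lifts of the special items determined by $K$. A move carries the data along. The items in the image of a marked item become marked, and the first item in the image of the distinguished item becomes distinguished. We obtain a finite automaton whose accepting paths are the runs, each with a chosen special item.

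By \eqref{eq:iso}, we can compute an isomorphism $\pi(C)\cong\F$ for each state, by following one path to a final state. The map from $\F$ to a seed, and each move, then become explicit automorphisms $\theta_0,\theta_1,\dots$ of $\F$. The last state of a run determines a configuration $\sigma$, and the initial configuration defined by the run is $\theta_0^{-1}\theta_1^{-1}\cdots\theta_k^{-1}\sigma$. So the initial configurations have a description of the required form.

The $\Aut(\F)$-orbit of a configuration is determined by the finite cover $\F_1\backslash T\to\F\backslash T$, together with the images in $\F_1\backslash T$ of the marked and distinguished edges. So there are finitely many orbits, and we can list representatives $\sigma_1,\dots,\sigma_l$. Each $\sigma_i$ has finitely many possible results under a single operation, and we can write each result as $\alpha\sigma_j$. Operations commute with $\Aut(\F)$, so the same operation takes $\varphi\sigma_i$ to $\varphi\alpha\sigma_j$. It remains to extend the automaton by the states $\sigma_i$ and by these transitions.
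\end{proof}

\begin{lem}\label{lem:hilbert}
Let $R\subseteq\Aut(\F)$ be rational, and let $b\in\F$ satisfy $\varphi(b)\in\F_0$ for all $\varphi\in R$. It is decidable whether $\varphi(b)\in J$ for all $\varphi\in R$.
\end{lem}

\begin{proof}
Extend a basis of $J$ to a basis of $\F_0$, and let $\iota\in\Aut(\F_0)$ fix the old basis elements and invert the new ones. The fixed subgroup of $\iota$ is $J$. Take a faithful representation $\rho_0:\F_0\to\mathrm{SL}_2(\mathbb Z)$, and let $\rho$ be the representation of $\F$ induced from $\rho_0\oplus\rho_0\iota$. For $g\in\F_0$, the matrix $\rho(g)$ has $\rho_0(g)$ and $\rho_0(\iota g)$ as two of its diagonal blocks. So $g\in J$ iff these blocks are equal.

Describe a representation of $\F$ of this dimension by the entries of the matrices assigned to $X\cup X^{-1}$. Precomposition with an automorphism $\alpha$ is given by a polynomial map $\alpha^*$ of these coordinates. Equality of the two blocks in the image of $b$ is given by a finite set $E$ of polynomials.

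To each state $q$ of the automaton for $R$ attach an ideal $I_q$ of polynomials over $\mathbb Q$. Start with $I_q=(E)$ for accepting states, and $I_q=0$ for the others. Whenever there are a transition from $q$ to $q'$ labeled by $\alpha$, and a generator $p$ of $I_{q'}$ with $p\circ\alpha^*\notin I_q$, add $p\circ\alpha^*$ to $I_q$. Membership in an ideal is decidable, and the process stops by Hilbert's basis theorem.

At the end, $I_q$ is generated by the polynomials obtained from $E$ along all the paths from $q$ to an accepting state. So $\varphi(b)\in J$ for all $\varphi\in R$ iff $\rho$ is a zero of $I_q$ for every initial state $q$.
\end{proof}

\begin{thm}\label{thm:onto}
It is decidable whether $H\le J$ is onto.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:onto-sound} and \ref{lem:onto-complete}, we must decide whether some reachable configuration has a good distinguished edge. Compute the sets $R\sigma$ of Lemma \ref{lem:rational}, and discard the empty ones. If the distinguished edge of some $\sigma$ is non-separating, the extension is not onto.

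Otherwise, for each $\sigma$ and each side $B$ of rank at least two of its distinguished edge, compute generators of $B\cap\F_1$, where $\F_1$ is the subgroup of $\sigma$. Every $\varphi\in R$ takes $\F_1$ to $\F_0$. So the side $\varphi(B)$ is closed iff $\varphi$ takes all these generators into $J$. Lemma \ref{lem:hilbert} decides whether this holds for all $\varphi\in R$. The extension is onto iff it holds in every case.
\end{proof}

\section{Hardness}\label{sec:hard}

A \emph{quartet} on a finite set $\mathcal A$ is an expression $ab|cd$, with $a,b,c,d\in\mathcal A$ distinct. A list of quartets is \emph{compatible} if there is a finite tree with leaf set $\mathcal A$ in which, for every quartet $ab|cd$ on the list, some edge separates $\{a,b\}$ from $\{c,d\}$. Steel \cite{Ste92} proved that deciding compatibility is NP-complete.

\begin{thm}\label{thm:hard}
Deciding whether an extension is onto, and deciding whether it is fully onto, are both coNP-hard. This holds already for extensions of the form $H\le\langle H,w\rangle$.
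\end{thm}

\begin{proof}
Given quartets $a_ib_i|c_id_i$ for $1\le i\le m$, let $\F$ be free on $\mathcal A\cup\{t_1,\dots,t_m,z,w\}$. Put $P=\{t_ia_i,t_ib_i\}_{i\le m}$ and $Q=\{t_ic_i,t_id_i\}_{i\le m}$, and define
\[
H=\left\langle\,pzp^{-1},\ wqzq^{-1}w^{-1}\ :\ p\in P,\ q\in Q\,\right\rangle,\qquad J=\langle H,w\rangle .
\]
We show that any witness implies compatibility, and that compatibility gives a non-separating witness. By Proposition \ref{prop:witness}, this proves both statements.

Suppose that $T$ has a witness. By Lemma \ref{lem:basic}(2), some edge $\eps$ separates $T_H$ from $w^{-1}T_H$. Let $o$ be a vertex on the axis of $z$. Then $Po\subseteq T_H$ and $Qo\subseteq w^{-1}T_H$. So $t_i^{-1}\eps$ separates $\{a_io,b_io\}$ from $\{c_io,d_io\}$. The convex hull of $\mathcal Ao$, with a leaf $a$ attached at each $ao$, shows that the quartets are compatible.

Conversely, take a tree which shows compatibility. For each $i$ choose an edge $e_i$ which separates $\{a_i,b_i\}$ from $\{c_i,d_i\}$, oriented towards the latter. Attach two more arcs, one ending in a new leaf $o$, and one containing an edge $e_0=(v^-,v^+)$. After subdividing, we may assume that $e_0,\dots,e_m$ are pairwise disjoint and avoid $\mathcal A\cup\{o\}$. Call this tree $K$.

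Form a graph $G$ from $K$ as follows. Identify each leaf $a\in\mathcal A$ with $o$, identify each $e_i$ with $e_0$, add a loop at $o$, and add an edge $d$ parallel to $e_0$. Each of these operations adds one free generator to the fundamental group. The map $K\to G$ is locally injective. So the universal cover $T$ of $G$ contains $K$, and is an $\F$-tree in which $ao$ is the leaf $a$, we have $t_ie_i=e_0$, a lift of the loop joins $o$ to $zo$, and a lift of $d$ joins $v^-$ to $wv^+$.

The points of $Po$ lie on the side of $e_0$ containing $v^-$, and those of $Qo$ on the other side. Take the convex hull of $Po\cup Qo$, attach a copy of the loop at each of these points, and join $v^-$ to $v^+$ by a copy of $d$. The resulting graph $\Delta$ immerses in $G$ and has fundamental group $J$, so it is a subgraph of $J\backslash T$. The edge $e_0$ lies on a cycle of $\Delta$, and $\Delta\setminus e_0$ is connected with fundamental group $H$. So $e_0$ is a witness. It is non-separating because $d$ is parallel to it in $G$.
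\end{proof}

\section{Epilogue}\label{sec:epilogue}

Our bounds do not meet. The fully onto problem is coNP-hard and lies in PSPACE. For the onto problem we claim no upper bound beyond decidability, because Lemma \ref{lem:hilbert} relies on an ascending chain of ideals.

\begin{question}
Are the two problems in coNP?
\end{question}

The reduction in Section \ref{sec:hard} lets the rank grow with the input, so it says nothing about a fixed free group.

\begin{question}
For a fixed $n$, can one decide in polynomial time whether an extension in $\F_n$ is onto?
\end{question}

Finally, Kolodner's example remains covered under every homomorphism which kills no basis element, including non-injective ones \cite{Kol21}. Our argument uses injectivity twice: to know that $\Lambda$ is a forest, and to read membership in $J$ from $\Gamma_X(J)$. We do not know whether this stronger form of covering is decidable.

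\begin{thebibliography}{BDSW17}

\bibitem[AL85]{AL85} M.~H. Albert and J.~Lawrence, \emph{A proof of Ehrenfeucht's conjecture}, Theoret. Comput. Sci. \textbf{41} (1985), 121--123.

\bibitem[BDSW17]{BDSW17} M.~Benedikt, T.~Duff, A.~Sharad and J.~Worrell, \emph{Polynomial automata: zeroness and applications}, Proceedings of LICS 2017.

\bibitem[BF95]{BF95} M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem[CG10]{CG10} A.~Clifford and R.~Z. Goldstein, \emph{Subgroups of free groups and primitive elements}, J. Group Theory \textbf{13} (2010), 601--611.

\bibitem[GL95]{GL95} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\mathbb R$-trees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 549--570.

\bibitem[Hal49]{Hal49} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

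\bibitem[Kol21]{Kol21} N.~Kolodner, \emph{On algebraic extensions and decomposition of homomorphisms of free groups}, J. Algebra \textbf{569} (2021); arXiv:1907.00243.

\bibitem[Mak82]{Mak82} G.~S. Makanin, \emph{Equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1199--1273.

\bibitem[MV21]{MV21} S.~Mijares and E.~Ventura, \emph{Onto extensions of free groups}, J. Groups Complex. Cryptol. \textbf{13} (2021), no.~1; arXiv:2012.14835.

\bibitem[MVW07]{MVW07} A.~Miasnikov, E.~Ventura and P.~Weil, \emph{Algebraic extensions in free groups}, Geometric Group Theory, Birkh\"auser, 2007, 225--253.

\bibitem[PP14]{PP14} O.~Parzanchevski and D.~Puder, \emph{Stallings graphs, algebraic extensions and primitive elements in $\mathbf F_2$}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 1--11; arXiv:1210.6574.

\bibitem[RVW07]{RVW07} A.~Roig, E.~Ventura and P.~Weil, \emph{On the complexity of the Whitehead minimization problem}, Internat. J. Algebra Comput. \textbf{17} (2007), 1611--1634.

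\bibitem[Sta83]{Sta83} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Ste92]{Ste92} M.~Steel, \emph{The complexity of reconstructing trees from qualitative characters and subtrees}, J. Classification \textbf{9} (1992), 91--116.

\bibitem[SW10]{SW10} P.~V. Silva and P.~Weil, \emph{Automorphic orbits in free groups: words versus subgroups}, Internat. J. Algebra Comput. \textbf{20} (2010); arXiv:0809.4386.

\end{thebibliography}

\end{document}
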